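# Exact mass dependence of the exciton-exciton scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the two *s*-wave scattering lengths of a pair of excitons depend on the mass ratio $\sigma=m_h/m_e$, using the full four-particle Coulomb Hamiltonian. We prove that both lengths, including the spin-polarized one, diverge at infinitely many mass ratios. Given two qualitative facts known from published calculations on Ps$_2$ and H$_2$, we also obtain the asymptotic spacing and strength of the divergences, and an exact dispersion relation in the exciton mass that holds at every mass ratio. This relation turns existing data into two-sided bounds. For spin-polarized excitons, the equal-mass value $a_s=1.499\,a_x$ leads to $1.51<a_s/a_x<1.55$ at $\sigma=1.4$ and to $a_s>1.94\,a_x$ at $\sigma=10$, where $a_x$ is the exciton radius. A rise with mass ratio, previously ascribed to Monte Carlo bias, is therefore a real property of the model.

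## I. Introduction

Whether a dilute exciton gas can form a stable condensate depends on the sign and size of the scattering length $a_s$. In the single-band effective mass model, $a_s/a_x$ depends only on the spin channel and on the mass ratio $\sigma$. The same two functions of $\sigma$ describe collisions of positronium, muonium and hydrogen.

Shumway and Ceperley [1] sampled these functions by diffusion Monte Carlo. In the spatially symmetric channel they found one divergence, near $\sigma=15$. In the antisymmetric channel they found none, only a slow rise that they attributed to systematic error. Later work has refined the equal-mass values [2,3], but we know of no exact result on the mass dependence.

Here we answer three questions without approximating the four-particle dynamics: (1) how many divergences there are and how they are spaced, (2) what form the function $a_s(\sigma)$ must take, and (3) how far the equal-mass values determine $a_s$ in other materials.

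## II. Theoretical background

Label the electrons $1,2$ and the holes $a,b$. We set $\hbar$, $a_x$ and the reduced mass to one, so an exciton has energy $-1/2$ for every $\sigma$. The inverse hole mass and the exciton mass are

$$\epsilon=\frac1{1+\sigma},\qquad M=\frac1{\epsilon(1-\epsilon)}=\sigma+2+\frac1\sigma .$$

Let $\mathbf x=\mathbf r_1-\mathbf r_2$, $\mathbf y=\mathbf r_a-\mathbf r_b$ and $R=|\mathbf y|$. Let $\mathbf u$ be the electron midpoint measured from the hole midpoint. Relative to the two-exciton threshold, the internal Hamiltonian is

$$H=h+\epsilon K,\qquad K=\nabla_x^2-\nabla_y^2, \tag{1}$$

$$h=1-\tfrac14\nabla_u^2-\nabla_x^2+r_{12}^{-1}+R^{-1}-r_{1a}^{-1}-r_{1b}^{-1}-r_{2a}^{-1}-r_{2b}^{-1}.$$

Thus $h$ is the H$_2$ Hamiltonian with fixed nuclei.

The *s*-wave states are invariant under rotations and inversion. They are even under both electron and hole exchange (the $++$ channel) or odd under both (the $--$ channel). The second channel describes spin-aligned triplet excitons, and all other spin configurations follow from these two [1]. We work in one channel at a time.

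Charge conjugation $\hat C$ interchanges $\mathbf x$ and $\mathbf y$. It reverses the sign of $K$ and sends $H(\epsilon)$ to $H(1-\epsilon)$.

One approach to Eq. (1) is direct computation. At $\sigma=1$, Ivanov, Mitroy and Varga [2] obtain $a_s^{++}=4.2215$ and $a_s^{--}=1.499$ (8.443 and 2.998 Bohr radii for positronium). Each mass ratio needs a new calculation. First-order theory [4] and the static exchange model [5] are easier to extend in mass, but they truncate the correlations.

A second approach replaces the four particles by motion on one potential curve. For that model Gribakin and Flambaum [6] derived the semiclassical form

$$a_s=\bar a\,(1-\tan\theta),\qquad \bar a=\frac{\Gamma(3/4)}{2\sqrt2\,\Gamma(5/4)}(C_6\sigma)^{1/4}, \tag{2}$$

where $C_6\approx6.50$ is the van der Waals coefficient and $\theta$ is a WKB phase. In such models the mass acts as a coupling constant, as used recently for three-particle thresholds [7], and Padé methods apply [8]. For the four-particle problem, we use Eq. (2) only to *define* $\theta(\sigma)$.

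A third approach exploits the linearity of Eq. (1) and the symmetry $\hat C$ to show that unequal masses increase the ground-state binding [9,10]. We borrow this idea and apply it to scattering.

Some of our statements use one of the following conditions.

**(A)** At $\sigma=1$ the channel has no $\hat C$-odd state below threshold.

**(B)** For the given electron exchange symmetry, the lowest level of $h$ vanishes at only one $R$, and the other levels stay positive.

We do not prove these, but both are well established numerically. The lowest $\hat C$-odd $0^+$ level of Ps$_2$ is near $-0.315$ hartree, far above the threshold at $-0.5$ [11]. The lowest singlet and triplet curves of H$_2$ cross threshold once, near $R=0.8$ and $R=7$, and the excited curves stay more than $0.2$ hartree above it [12]. Section III uses neither condition.

## III. Method: analytic continuation in the mass

We write $(\cdot,\cdot)$ and $\|\cdot\|_e$ for the inner product and norm over the electrons at fixed $\mathbf y$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ include the integral over $\mathbf y$. Positive constants $c,C$ may change from line to line.

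Two free excitons at rest are described by

$$\Phi=\frac{\phi_{\rm I}\pm\phi_{\rm II}}{\sqrt2},\qquad \phi_{\rm I}=\frac{e^{-r_{1a}-r_{2b}}}\pi,\qquad \phi_{\rm II}=\frac{e^{-r_{1b}-r_{2a}}}\pi .$$

Each term depends only on $\mathbf u$ and one of $\mathbf x\mp\mathbf y$, so $K\Phi=0$. The source

$$j=H\Phi=h\Phi$$

is therefore independent of the masses. It is even under $\hat C$, and $\|j\|_e=O(R^{-3})$.

### A. Estimates for fixed holes

*Ionization threshold.* Consider one electron in the field of both holes. For $0<s<1$ put

$$\gamma=\frac{5s}{2(1-s)},\qquad p^2=\gamma(\gamma+3),\qquad R=p(1+s),$$

which covers all $R>0$. In spheroidal coordinates $\xi\ge1$, $|\zeta|\le1$, the positive function $(\xi+1)^s e^{-p\xi+\gamma\zeta^2/2}$ has a local energy $E_L$ given by

$$\frac{R^2}2(\xi^2-\zeta^2)\Big(E_L+\frac{2p^2}{R^2}\Big)=2\gamma-s-2sp-s^2\frac{\xi-1}{\xi+1}+\gamma^2(1-\zeta^2)^2 .$$

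Since $2p\le2\gamma+3$, the right side is at least $2\gamma-s(5+2\gamma)=0$. The minimum of $E_L$ bounds the ground-state energy from below. With $t=(7.5s)^{-1/2}$ we have $1/p\ge(1-s)t$, so the continuum of $h$ begins no lower than

$$1+\frac1R-\frac2{(1+s)^2}\ge\frac{(1-s^2)(2s+t-1)+2s^3}{(1+s)^2}>\frac1{20}.$$

The last step uses the mean inequality $2s+t\ge3\cdot15^{-1/3}>1.21$.

*Large separation.* For large $R$ and either exchange symmetry, the lowest eigenvalue $V(R)$ of $h$ is simple, the rest of the spectrum lies above a positive constant, and $V=-C_6R^{-6}+O(R^{-7})$ [13]. Let $\varphi$ be the real normalized eigenfunction and put $d=(\varphi,K\varphi)$. We also need

$$V^{(n)}=O(R^{-6-n}),\qquad \|\partial^\alpha(\varphi-\Phi)\|_e=O(R^{-3}),\qquad d=O(R^{-4}), \tag{3}$$

where $\partial^\alpha$ is any derivative of order at most two in $\mathbf u,\mathbf x,\mathbf y$.

These follow by Hunziker's distortion method [14]. Take a smooth $\chi(\mathbf r)$ that varies on the scale $R$ and equals $\pm\frac12$ within $R/4$ of $\pm\mathbf y/2$. The unitary change of variables $\mathbf r_i\to\mathbf r_i+\chi(\mathbf r_i)\mathbf z$ turns $h(\mathbf y+\mathbf z)$ into an operator $h_z$ with fixed singularities. It is analytic for complex $|\mathbf z|<cR$ and differs from $h_0$ by a relatively bounded term of size $O(|\mathbf z|/R)$.

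Where each electron is near a different hole, $h_z$ describes two atoms at separation $\mathbf y+\mathbf z$. Hence $\|h_z\Phi\|_e=O(R^{-3})$, and $(\Phi,h_z\Phi)$ is exponentially small by Newton's theorem. Perturbation theory then gives an eigenvalue $O(R^{-6})$ and an eigenvector $\Phi+O(R^{-3})$ in the Sobolev space $H^2$. By Cauchy's estimate, each $\mathbf z$ derivative gains a factor $1/R$. Undoing the distortion costs one electron derivative per $\mathbf z$ derivative, which proves the first two estimates.

It also shows that $\nabla_y\varphi=\mp\nabla_x\varphi+O(R^{-4})$ in the two atomic regions. Elsewhere both gradients are $O(R^{-3})$. Since $d=\|\nabla_y\varphi\|_e^2-\|\nabla_x\varphi\|_e^2$, the third estimate follows. The same distortion bounds these derivatives on any compact range of $R$ where the level is simple.

*Zero modes.* By scaling, $R^2h$ is unitarily equivalent to a quadratic polynomial in $R$. It is Fredholm by the ionization bound, and invertible for large $R$. It is positive for small $R$, since $h\ge R^{-1}-3$. By the analytic Fredholm theorem [15], $h$ has a zero mode at only finitely many $R$.

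Let $R_*$ be the largest of these. For $R>R_*$ the only nonpositive eigenvalue is $V<0$, and we define

$$J_\rho=\int_\rho^\infty\sqrt{-V}\,dR,\qquad J=J_{R_*}\in(0,\infty).$$

### B. Form of the zero-energy wavefunctions

Fix $R_1<R_2$ such that, for $R\ge R_1$, the lowest level is simple and the remaining spectrum is positive. Let $w_0(R)$ rise smoothly from 0 at $R_1$ to 1 at $R_2$. Decompose a channel function as

$$\Psi=f\varphi+\eta,\qquad f(R)=w_0\,(\varphi,\Psi),$$

so that $(\varphi,\eta)=0$ for $R\ge R_2$. Define a norm by

$$N(\Psi)^2=\|\nabla f\|^2+\|\eta\|^2+\|\nabla\eta\|^2 .$$

If $N$ is finite, then $f$ has a limit and $|f-f(\infty)|\le CR^{-1/2}N$. For $\Phi$ the limit is 1. Let $\mathcal D$ be the Hilbert space with $f(\infty)=0$. The $H^1$ functions of the channel are dense in it, and $\langle j,\cdot\rangle$ is a bounded functional on it.

Let $e$ and $k$ be the Hermitian forms of $h$ and $K$, and put $q_\epsilon=e+\epsilon k$. With $D=\varphi\nabla f+\nabla_y\eta$, integration by parts gives

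$$k(\psi)=\|D\|^2-\|\nabla_x\eta\|^2+\int d\,|f|^2d^3y+2\,{\rm Re}\langle fK\varphi-\nabla f\cdot\nabla_y\varphi,\eta\rangle . \tag{4}$$

By Eq. (3), $\|K\varphi\|_e=O(R^{-3})$, and both forms are bounded on $\mathcal D$.

For lower bounds, write $X=(\mathbf u,\mathbf x,\mathbf y)$ and introduce

$$S=\|\eta\|^2+\|\nabla_{u,x}\eta\|^2,\qquad \omega=\int(1+|X|)^{-4}|\psi|^2dX .$$

The form $\omega$ is $\hat C$-invariant. It is also compact, so it tends to zero on weakly null sequences. It controls $\int R^{-4}|f|^2d^3y$, by the Schwarz inequality and the exponential decay of $\varphi$ away from the holes. We claim that

$$e\ge cS-C\omega,\qquad k\ge cN^2-C(S+\omega). \tag{5}$$

For $R>R_2$, the first inequality follows from the gap above $\varphi$. For $R<R_2$ it follows from a partition of unity in the electron coordinates: if either electron is far away the ionization bound applies, and the remaining region is bounded.

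The second follows from Eq. (4) and the identities

$$\nabla f=w_0[(\varphi,D)+(\nabla_y\varphi,\eta)]+(\varphi,\psi)\nabla w_0,\qquad \nabla_y\eta=D-\varphi\nabla f .$$

For every sufficiently small $\epsilon_0>0$, Eq. (5) gives

$$q_{\epsilon_0}\ge cN^2-C\omega . \tag{6}$$

Since $q_{\epsilon_0}(\hat C\psi)=q_{1-\epsilon_0}(\psi)\le CN(\psi)^2$, the operator $\hat C$ is bounded on $\mathcal D$. Equation (6) therefore holds also for $1-\epsilon_0$, and by convexity for all $0<\epsilon<1$.

Now let $\epsilon$ be any complex number outside $(-\infty,0]\cup[1,\infty)$. For small $\epsilon_0$, the form $q_\epsilon$ is a combination of $q_{\epsilon_0}$ and $q_{1-\epsilon_0}$ with coefficients in one open half-plane. Up to a phase it is coercive plus compact, and so it is Fredholm of index zero.

Finally, $k$ has no kernel in $\mathcal D$. Indeed, $\psi-f\Phi$ is square integrable, and the Fourier transform of $f$ is locally integrable because $\nabla f\in L^2(\mathbb R^3)$ and $f(\infty)=0$. Thus $\hat\psi$ is a function, and $(p_y^2-p_x^2)\hat\psi=0$ forces $\psi=0$.

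### C. Continuation of the scattering length

The zero-energy solution is $\Psi=\Phi+\psi$, where $\psi\in\mathcal D$ and

$$q_\epsilon(\chi,\psi)=-\langle\chi,j\rangle\quad\text{for all }\chi\in\mathcal D. \tag{7}$$

For real masses, project $\sqrt2\,\Psi$ on $\phi_{\rm I}$ at fixed separation $R_c$ of the two centers of mass. The projection obeys a radial Poisson equation. By Gauss's law it behaves as $1-a_s/R_c+o(1/R_c)$, with

$$T\equiv4\pi a_s/M=\langle j,\Phi\rangle+\langle j,\psi\rangle . \tag{8}$$

The direct part of $\langle j,\Phi\rangle$ vanishes for neutral spherical atoms. The exchange part is the first-order amplitude of Ref. [4]:

$$\pm2\left[4\pi\int_0^\infty Re^{-2R}\Big(1+R+\frac{R^2}3\Big)^2dR-1024\int_0^\infty\frac{p^2dp}{(1+p^2)^7}\right]=\pm2\Big[\frac{25\pi}3-\frac{21\pi}2\Big].$$

We write this as $4\pi\beta$, with $\beta^{++}=-13/12$ and $\beta^{--}=13/12$.

Put $A=q_{1/2}$ and $\lambda=\frac12-\epsilon$, so that

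$$q_\epsilon=A-\lambda k,\qquad 1/M=\tfrac14-\lambda^2 .$$

The unphysical range $0<M<4$ corresponds to $\lambda=i\tau$ with $\tau>0$.

Suppose that $\tau_n\to\infty$ and that unit vectors $\psi_n$ solve Eq. (7) with sources $\alpha_nj$, where $\alpha_n$ is bounded. Division by $\tau_n$ shows that every weak limit lies in the kernel of $k$, so $\psi_n\to0$ weakly. Then $\omega(\psi_n)\to0$ and $A(\psi_n)=-{\rm Re}\,\alpha_n\langle\psi_n,j\rangle\to0$, which contradicts Eq. (6).

Taking $\alpha_n=0$ shows that $q_\epsilon$ is invertible for large $\tau$. Taking $\alpha_n=1/N(\psi)$ shows that the solution $\psi$ tends to zero. By the analytic Fredholm theorem $T$ is meromorphic in $\lambda$, and by $\hat C$ symmetry it is even. Hence $a_s$ is meromorphic in $M$ off $(-\infty,0]$, and

$$\lim_{M\downarrow0}a_s/M=\beta . \tag{9}$$

From Eqs. (7) and (8) we also obtain

$${\rm Im}\,T=({\rm Im}\,\epsilon)\,k(\psi),\qquad dT/d\epsilon=k(\psi)\quad(\epsilon\text{ real}). \tag{10}$$

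Below we avoid the discrete set where $q_\epsilon$ is singular. The conclusions extend to it by continuity.

### D. Radial equation for heavy holes

Let $\epsilon\to0$, possibly through complex values, and put $N=N(\Psi)$. Any weak limit of $\Psi/N$ is annihilated by $h$ for almost every $\mathbf y$, so it vanishes by Sec. III A. Hence $N\to\infty$ and $\omega=o(N^2)$. Equation (7) gives $e(\psi)=o(N^2)$, and Eqs. (4) and (5) then give

$$S+\omega=o(N^2),\qquad k(\psi)=\|D\|^2+o(N^2)\ge cN^2 . \tag{11}$$

Since $N\to\infty$, we may from now on let $f,\eta,D,S,\omega$ refer to $\Psi$.

For $R>R_2$ define the flux

$$P=R^2[(\varphi,\partial_R\Psi)-(\partial_R\varphi,\Psi)]=R^2[f'-2(\partial_R\varphi,\eta)].$$

Projecting $H\Psi=0$ on $\varphi$ gives the exact equation

$$P'=R^2\big[(V/\epsilon+d)f+(K\varphi,\eta)\big],\qquad P(\infty)=\frac T{4\pi\epsilon}. \tag{12}$$

To check the boundary value, form the same flux with $\Phi$ in place of $\varphi$. Its derivative is $R^2(j,\Psi)/\epsilon$, so it tends to $T/4\pi\epsilon$. By Eq. (3) the two fluxes have the same limit.

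For real $\epsilon$ we need a sharper bound on $\eta$. Let $w(R)$ rise from 0 at $R_2$ to 1 at some $R_3$. Testing $H\Psi=0$ with $w^2\eta$ gives

$$e(w\eta)+\epsilon\|\nabla_y(w\eta)\|^2=\epsilon\big[\|w'\eta\|^2+\|w\nabla_x\eta\|^2-\langle w^2\eta,fK\varphi-2\nabla f\cdot\nabla_y\varphi\rangle\big].$$

The bracket is $O(S+N\sqrt S)=o(N^2)$, while $e(w\eta)\ge c\|w\eta\|^2$. On $R\ge R_3$, therefore,

$$\|\eta\|=o(\epsilon^{1/2}N),\qquad \|\nabla_y\eta\|=o(N). \tag{13}$$

## IV. Results

### A. Divergences of the scattering lengths

Because $a_s$ is meromorphic, Eq. (2) defines a smooth real phase $\theta(\sigma)$.

**Theorem 1.** *In each channel,*

$$\liminf_{\sigma\to\infty}\frac{d\theta}{d\sqrt\sigma}\ge J>0 .$$

*Hence $a_s$ diverges at infinitely many mass ratios $\sigma_n\to\infty$. For large $n$ each divergence is a simple pole, at which $a_s$ passes from $-\infty$ to $+\infty$. If (B) holds, then $d\theta/d\sqrt\sigma\to J$, and so*

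$$\sqrt{\sigma_{n+1}}-\sqrt{\sigma_n}\to\frac\pi J,\qquad \operatorname*{Res}_{\sigma=\sigma_n}a_s\sim\frac{2\bar a(\sigma_n)\sqrt{\sigma_n}}J . \tag{14}$$

*Proof.* Fix $\rho>R_*$ and choose the cutoffs with $R_3<\rho$. Put $\ell=\epsilon^{-1/4}$, which is of the order of $\bar a$, and $\kappa=\sqrt{-V/\epsilon}$. Let $g(R)$ solve the comparison equation

$$\epsilon\nabla^2g=Vg,\qquad g=1-(1-i)\bar a/R+o(1/R).$$

Its conserved current is $R^2\,{\rm Im}(g^*g')=-\bar a$.

We describe $g$ by the matching used in Ref. [6]. For $Y=R/\ell\ge\delta$, it converges to a multiple of $Y^{-1/2}H^{(1)}_{1/4}(\sqrt{C_6}/2Y^2)$, which is a pure travelling wave at small $Y$. On $\rho\le R\le\delta\ell$, the WKB error is controlled by $\int\kappa^{-1/2}|(\kappa^{-1/2})''|\,dR$ [16]. By Eq. (3) this is $O(\delta^2)+o(1)$. To that relative accuracy, and up to a constant phase,

$$Rg=(\bar a/\kappa)^{1/2}e^{-i\int^R\kappa},\qquad g'=-i\kappa g .$$

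Thus $|g|\le C(R/\ell)^{1/2}$ for all $R\ge\rho$. Letting $\epsilon\to0$ and then $\delta\to0$, we find

$$\int_\rho^\infty|g'|^2R^2dR=\frac{\bar a}{\sqrt\epsilon}[J_\rho+o(1)],\qquad \int_\rho^\infty g'^2R^2dR=o\Big(\frac{\bar a}{\sqrt\epsilon}\Big). \tag{15}$$

The second relation follows from the Riemann-Lebesgue lemma.

Next form the Wronskian $W=gP-R^2g'f$. By Eq. (12),

$$W'=R^2\big[-2g'(\partial_R\varphi,\eta)+g\,d\,f+g\,(K\varphi,\eta)\big].$$

Equations (3) and (15) give, with norms taken over $R\ge\rho$,

$$\int_\rho^\infty|W'|\,dR\le C\ell^{3/2}\|\eta\|+C\ell^{-1/2}\int_\rho^\infty R^{-3/2}|f|\,dR=o(\ell^{-1/2}N).$$

Here we used Eq. (13) for the first term. For the second, $f/N$ is bounded and tends to zero pointwise. So $W$ stays within $o(\ell^{-1/2}N)$ of

$$W_\infty=(1-\epsilon)a_s-(1-i)\bar a,\qquad |W_\infty|^2=\bar a^2\sec^2\theta\,[1+O(\epsilon)].$$

Since $f$ and $P$ are real, they can be recovered from $W$:

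$$f={\rm Im}(g^*W)/\bar a,\qquad P=R^2\,{\rm Im}(g'^*W)/\bar a . \tag{16}$$

On $R\ge\rho$, therefore, $f'$ differs from ${\rm Im}(g'^*W_\infty)/\bar a$ by $o(N)$ in norm. With Eq. (15) this shows that $W_\infty=O(\ell^{-1/2}N)$. Equations (11) and (13) now give

$$k(\psi)=2\pi\bar a\sqrt\sigma\,J_\rho\sec^2\theta+\int_{R<\rho}\|\nabla_y\Psi\|_e^2\,d^3y+o(N^2). \tag{17}$$

On the other hand, differentiating $T=4\pi\bar a(1-\tan\theta)/M$ and using Eq. (10) gives

$$\frac{d\theta}{d\sigma}=\frac{M\epsilon^2\cos^2\theta}{4\pi\bar a}\,k(\psi)+O(\sigma^{-1}). \tag{18}$$

The integral in Eq. (17) is nonnegative, and $N^2\le Ck(\psi)$. Hence $\liminf d\theta/d\sqrt\sigma\ge J_\rho$. Letting $\rho\downarrow R_*$ proves the first claim.

Under (B) we must also bound that integral from above. We may now fix the cutoffs with $R_3<R_*$. By analyticity there is $R_4>R_*$ such that $R^4\kappa^2$ increases on $[R_*,R_4]$. Put $I=P^2+R^4\kappa^2f^2$. Equation (16) gives $I(R_4)=O(N^2)$, and on this interval Eq. (12) gives

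$$I'\ge-C\sqrt I\,\big(|f|+\epsilon^{-1/2}\|\eta\|_e\big).$$

Integrating inward and using Eq. (13), we obtain $\kappa^2f^2\le CN^2$ throughout $[R_*,R_4]$.

Take $\rho$ close to $R_*$, and let $w$ fall from 1 at $\rho$ to 0 at $2\rho-R_*$. Testing $H\Psi=0$ with $w^2\Psi$ gives

$$e(w\Psi)+\epsilon\|\nabla_y(w\Psi)\|^2=\epsilon\big(\|w'\Psi\|^2+\|w\nabla_x\Psi\|^2\big)=o(\epsilon N^2).$$

By (B), the only negative part of $e(w\Psi)$ is $-\epsilon\int_{R>R_*}w^2\kappa^2f^2d^3y$. The integral in Eq. (17) is thus at most $C(\rho-R_*)N^2+o(N^2)$, with $C$ independent of $\rho$. Letting $\rho\downarrow R_*$ in Eq. (18) gives $d\theta/d\sqrt\sigma\to J$. Equation (14) follows from Eq. (2). ∎

The $--$ channel is therefore not featureless. Its van der Waals attraction alone forces infinitely many divergences, although they lie beyond the masses studied in Ref. [1].

### B. Dispersion relation in the exciton mass

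The next result holds at all masses, including those where an adiabatic picture fails.

**Theorem 2.** *If (A) holds, then*

$$\frac{a_s}M=\sum_n\frac{\nu_n}{M-M_n}+\int_{-\infty}^0\frac{d\nu(t)}{M-t}, \tag{19}$$

*where $M_n>0$, $\nu_n>0$, and $\nu$ is a nonnegative measure. Thus every pole in $M$ is real and simple, $a_s/M$ decreases strictly between poles, and $a_s$ has exactly one zero between neighboring poles. The number of poles in $0<M<4$ is at most the number of bound states of the channel at equal masses.*

*Proof.* Split $\psi=\psi_e+\psi_o$ into $\hat C$-even and $\hat C$-odd parts. The source $j$ is even, $A$ preserves this parity, and $k$ reverses it. Testing Eq. (7) with $\psi_o$ therefore gives $A(\psi_o)=\lambda k(\psi_o,\psi_e)$, and so

$$k(\psi)=2\,{\rm Re}\,k(\psi_o,\psi_e)=\frac{2\,{\rm Re}\,\lambda}{|\lambda|^2}A(\psi_o).$$

Since ${\rm Im}(1/M)=2\,{\rm Re}\,\lambda\;{\rm Im}\,\epsilon$, Eq. (10) becomes

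$${\rm Im}\,T={\rm Im}\Big(\frac1M\Big)\frac{A(\psi_o)}{|\lambda|^2}. \tag{20}$$

Condition (A) says that $A(\psi_o)\ge0$. Thus $-T$ has nonnegative imaginary part in the upper half of the $M$ plane. It can have no pole there, because the imaginary part takes both signs near a pole.

Now let $M\to i\infty$ and put $\ell=|\epsilon|^{-1/4}$. Integrate Eq. (12) against a cutoff that rises from 0 at $\ell$ to 1 at $2\ell$. With $|f|\le1+CR^{-1/2}N$, this gives

$$|T|\le C(\ell^{-3}+\ell^{-7/2}N).$$

Equations (10) and (11) give $\ell^{-4}N^2\le C|T|$. Together these imply $T=O(|M|^{-3/4})$.

A function that is analytic with nonnegative imaginary part in the upper half-plane, and decays as a power along the imaginary axis, equals $\int d\nu(t)/(t-M)$ for a nonnegative measure $\nu$ [17]. Since $T$ is real and meromorphic on $M>0$, the measure there consists of point masses. This is Eq. (19).

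It remains to count poles in $(0,4)$. Each supplies a null vector $\psi$ of $A-i\tau k$ with $\tau>0$. For two such vectors, the even and odd components of the null equations give

$$\tau'A(\psi_e',\psi_e)=-\tau A(\psi_o',\psi_o),$$

and the same relation with $\tau$ and $\tau'$ interchanged. For $\tau\ne\tau'$ the even parts are therefore $A$-orthogonal.

For a single vector, $A(\psi_e)=-A(\psi_o)\le0$. If equality held, (A) would put $\psi_o$ in the kernel of $A$. Since $k$ has no kernel, the null equations would then force $\psi_e=0$ and $\psi_o=0$. The even parts thus span a subspace on which $A$ is negative definite, and the variational principle gives the count. ∎

### C. Bounds at unequal masses

Let $a_1$ denote the equal-mass scattering length of the channel.

**Theorem 3.** *Assume (A). Suppose that at equal masses the channel has one bound state ($++$) or none ($--$), and that $a_s$ is finite and positive for $4\le M<M_0$. Then, in that range,*

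$$\frac{M}{\dfrac1\beta+\Big(\dfrac4{a_1}-\dfrac1\beta\Big)\dfrac M4\,\dfrac{M_0-4}{M_0-M}}\;\le\;a_s\;\le\;\frac M4\,a_1 . \tag{21}$$

*Proof.* We first show that $a_s$ has no zero in $(0,4)$. In the $--$ channel, $a_s/M$ decreases without a pole to the positive value $a_1/4$. In the $++$ channel it starts at $\beta<0$ by Eq. (9), so it must have the one pole that Theorem 2 allows. It is negative before that pole and positive after it.

Hence $F=M/a_s$ is analytic and increasing on $(0,M_0)$, which gives the upper bound.

The function $F$ also preserves the upper half-plane, as does the change of variable $v=M/(M_0-M)$. In its Nevanlinna representation [17] as a function of $v$, the measure $\mu$ lies on $t\le0$. For $v>0$, then,

$$\frac{d^2F}{dv^2}=2\int\frac{d\mu(t)}{(t-v)^3}\le0 .$$

Beyond $M=4$, this concave function lies below the straight line in $v$ through its values $1/\beta$ at $M=0$ and $4/a_1$ at $M=4$. That is the lower bound. ∎

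In the $--$ channel, all the hypotheses follow from the known properties of spin-polarized hydrogen. It has no two-atom bound state, and its scattering length is positive, about $1.2$ [18]. The first property says that $q_{\epsilon_0}\ge0$ at the hydrogen mass, and hence also $q_{1-\epsilon_0}\ge0$. Every intermediate $q_\epsilon$ is a convex combination of these, so it is nonnegative. A null vector would belong to both kernels, and so to the kernel of $k$, which is trivial. Thus (A) holds and there are no poles below $M_0=1838$. The monotonicity of $a_s/M$ then makes $a_s$ positive throughout.

In the $++$ channel we use the Ps$_2$ spectrum [11] and take $M_0=7.2$, that is, $\sigma=5$. This is well inside the range where Ref. [1] finds little variation in $a_s$.

**Table I.** Bounds on $a_s/a_x$ from Eq. (21), rounded outward. The first row is the input from Ref. [2]. Each entry also applies to $1/\sigma$.

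| $\sigma$ | $M$ | $a_s^{--}$ | $a_s^{++}$ |
|---|---|---|---|
| 1 | 4 | 1.499 | 4.2215 |
| 1.4 | 4.114 | 1.51 to 1.55 | 3.83 to 4.35 |
| 2 | 4.5 | 1.55 to 1.69 | 2.86 to 4.75 |
| 5 | 7.2 | 1.76 to 2.70 | |
| 10 | 12.1 | 1.94 to 4.54 | |
| 20 | 22.05 | 2.07 to 8.27 | |

Table I fixes the spin-polarized length to about one percent at $\sigma=1.4$, close to the ratio usually quoted for Cu$_2$O. It also shows that $a_s^{--}$ exceeds its equal-mass value by at least 29% at $\sigma=10$ and 38% at $\sigma=20$. Whatever projection error was present in Ref. [1], a rise of at least this size belongs to the Hamiltonian itself.

## V. Conclusion

Both exciton-exciton scattering lengths are meromorphic in the exciton mass and diverge infinitely often. These statements need no numerical input. With the known shape of the H$_2$ curves, the divergences become equally spaced in $\sqrt{m_h/m_e}$. With the known Ps$_2$ spectrum, the four-particle amplitude obeys the dispersion relation (19) at every mass ratio, and existing data give the bounds in Table I.

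Conditions (A) and (B) and the inputs to the table are taken from published calculations, and analytic proofs of (A) and (B) remain to be found. The bounds widen as the mass ratio grows. A few accurate values at unequal masses would tighten them through higher Padé approximants to Eq. (19).
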